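\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{teorema}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ZTwo}{\mathbb{Z}_2}
\newcommand{\cG}{\mathfrak{G}}
\newcommand{\tcG}{\widetilde{\mathfrak{G}}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\tVect}{2\mathsf{Vect}_{\K}}
\newcommand{\RRep}{\mathsf{RRep}}
\newcommand{\Alg}{\mathcal{A}\mathsf{lg}^{\mathrm{fd}}_{\K}}
\newcommand{\GAlg}{\cG\text{-}\Alg}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}[1]{{}^{\pi(#1)}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
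\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Real Burnside rings via frames]{Real $2$-representations and Burnside rings: The groupoid of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rumynin and Young proved that the Grothendieck ring of Real $2$-representations of a $\ZTwo$-graded crossed module is a generalized Burnside ring. We give a short proof, valid over every field and for every such crossed module. The non-zero vectors in the matrix entries of a Real $2$-representation form a groupoid, and the theorem reduces to the fact that a connected groupoid is determined by a vertex group. The same groupoid gives their other main result, which describes realizable Real $2$-representations by strict actions on separable algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

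Actions of $2$-groups on Kapranov--Voevodsky $2$-vector spaces were classified in terms of cochains by Elgueta \cite{El}. For a finite group, Osorno \cite{Os} uses Shapiro's lemma to decompose each action into induced ones, and the resulting ring is a twisted Burnside ring; see Greenough \cite{Gr} and, for a recent two-sided version, Nikshych \cite{Ni}. Split $2$-groups are treated by cochain calculations in \cite[Appendix A]{BBFP}. For crossed modules, Rumynin and Wendland \cite{RW} identify the Grothendieck ring with a generalized Burnside ring, a notion taken from Gunnells, Rose and Rumynin \cite{GRR}.

In a \emph{Real} $2$-representation, introduced by Young \cite{Yo}, the $2$-group is $\ZTwo$-graded and its odd elements act contravariantly. Rumynin and Young \cite{RY} extend the Burnside ring description to this setting. They model $2$-representations by weak actions on algebras, strictify these actions and construct induced algebras. They then check that induction respects a double coset product, in three cases according to the gradings.

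We construct the inverse map instead. It records the diagonal entries of the matrices by which the $2$-group acts, so it is multiplicative by inspection. Its bijectivity is an elementary fact about groupoids. The argument uses no cocycles, Shapiro lemma, Mackey formula or Morita theory, and it treats all gradings at once.

In Chapter~\ref{sec:background} we recall the definitions. Throughout, $\K$ is a field and $\cG=(G_2\xrightarrow{\partial}G_1)$ is a $\ZTwo$-graded crossed module with $2$-group $\tcG$. In Chapter~\ref{sec:frames} we attach to each Real $2$-representation its groupoid of frames. In Chapter~\ref{sec:ring} we deduce the main theorem, which for finite $G_1$ is \cite[Theorem 6.1]{RY}.

\begin{teorema}[Theorem~\ref{thm:main}]\label{thm:A}
For every commutative ring $\mathbb{A}$, the assignment $\langle\nu,P\rangle\mapsto\Ind_{\tcG_P}^{\tcG}\nu$ extends to an isomorphism of $\mathbb{A}$-algebras
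\[
\mathbb{B}^{\Phi}_{\mathbb{A}}(\cG)\xrightarrow{\ \sim\ }K_0(\RRep_{\tVect}(\tcG))\otimes_{\mathbb{Z}}\mathbb{A}.
\]
\end{teorema}

Algebras first appear in Chapter~\ref{sec:algebras}. There we check that our induction agrees with that of \cite{RY}. We also obtain the other main result of that paper, \cite[Theorem 5.1]{RY}, without passing through weak actions.

\begin{teorema}[Theorem~\ref{thm:morita}]\label{thm:B}
Over a separably closed field, the bicategory of realizable Real $2$-representations of $\tcG$ on $\tVect$ is biequivalent to the Morita bicategory $\GAlg$ of separable strict $\cG$-algebras. If $G_1$ is finite, every Real $2$-representation is realizable.
\end{teorema}

The ingredients have precedents. For a trivially graded finite group, a frame groupoid is a central extension of an action groupoid. Such extensions are the centrally extended sets of Bezrukavnikov and Ostrik \cite{BO}. They are related to Burnside rings by Rose \cite{Ro} and in \cite[\S 3]{GRR}, and Bartlett \cite{Ba} extracts them from unitary $2$-representations under the name of equivariant gerbes. These works are the closest to our method, and we claim no novelty in that special case. A frame groupoid with one object is, up to conventions, a butterfly in the sense of Noohi \cite{No}. Extensions in which odd elements invert the scalars are used by Freed and Moore \cite{FM}. The structure of connected groupoids goes back to Brandt \cite{Br}. What we add is that a single identity, axiom (F2) below, accounts for both the $2$-morphisms and the Real structure, so that Brandt's argument proves the general theorem.

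\section{Crossed modules and their Real \texorpdfstring{$2$}{2}-representations}
\label{sec:background}

\subsection{Graded crossed modules}

A crossed module $\cG$ is a group homomorphism $\partial:G_2\to G_1$ with an action of $G_1$ on $G_2$ by automorphisms such that $\partial({}^gx)=g\partial(x)g^{-1}$ and ${}^{\partial y}x=yxy^{-1}$. A grading is a homomorphism $\pi:G_1\to\ZTwo=\{\pm1\}$, possibly trivial, whose kernel contains $\im\partial$. The $2$-group $\tcG$ has one object, $1$-morphisms $g\in G_1$ and $2$-morphisms $x:g\Rightarrow\partial(x)g$ for $x\in G_2$.

Put $G=\pi_1(\cG)=G_1/\im\partial$. A subgroup $P\leq G$ with preimage $\overline P\leq G_1$ gives a graded crossed module $\cG_P=(G_2\to\overline P)$. If $g\overline Qg^{-1}\leq\overline P$, then $q\mapsto gqg^{-1}$ and $x\mapsto{}^gx$ define a morphism $\gamma_g:\cG_Q\to\cG_P$.

\subsection{Real \texorpdfstring{$2$}{2}-representations}

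All vector spaces are finite dimensional. Write ${}^{-1}V=V^\vee$ for the dual of $V$ and ${}^{-1}u=(u^\vee)^{-1}$ for the contragredient of an isomorphism $u$. The symbol ${}^{+1}(-)$ does nothing. We identify $V^{\vee\vee}=V$ and $(V\otimes W)^\vee=V^\vee\otimes W^\vee$, and we suppress associators and unitors.

The objects of $\tVect$ are finite sets. A $1$-morphism $X\to Y$ is a $Y\times X$ matrix of vector spaces, and a $2$-morphism is a matrix of linear maps. Matrices are composed using $\oplus$ and $\otimes$, and are dualized entry by entry. Horizontal composition of $2$-morphisms is written $\diamond$, and vertical composition by juxtaposition. Written out, the definitions of \cite[\S 2.5]{RY} are as follows.

\begin{Def}\label{def:rep}
A \emph{Real $2$-representation} $\rho$ of $\tcG$ on $X$ consists of equivalences $\rho(g):X\to X$ and $2$-isomorphisms
\[
\rho_{g,h}:\rho(g)\circ\tw{g}\rho(h)\Rightarrow\rho(gh),\qquad
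\eta:\id_X\Rightarrow\rho(e),\qquad
\rho_x:\rho(g)\Rightarrow\rho(\partial(x)g),
\]
for $g,h\in G_1$ and $x\in G_2$, such that
\begin{gather*}
\rho_{fg,h}(\rho_{f,g}\diamond1)=\rho_{f,gh}(1\diamond\tw{f}\rho_{g,h}),\tag{R1}\\
\rho_{e,g}(\eta\diamond1)=1=\rho_{g,e}(1\diamond\tw{g}\eta),\tag{R2}\\
\rho_x\rho_y=\rho_{xy},\tag{R3}\\
\rho_{\partial(x)g,\partial(y)h}(\rho_x\diamond\tw{g}\rho_y)=\rho_{x\,{}^gy}\,\rho_{g,h}.\tag{R4}
\end{gather*}
A \emph{$1$-morphism} $\rho\to\rho'$ is a $1$-morphism $M:X\to X'$ with $2$-isomorphisms $\phi_g:\rho'(g)\circ\tw{g}M\Rightarrow M\circ\rho(g)$ such that
\begin{gather*}
\phi_{gh}(\rho'_{g,h}\diamond1)=(1\diamond\rho_{g,h})(\phi_g\diamond1)(1\diamond\tw{g}\phi_h),\tag{M1}\\
\phi_e(\eta'\diamond1)=1\diamond\eta,\tag{M2}\\
\phi_{\partial(x)g}(\rho'_x\diamond1)=(1\diamond\rho_x)\phi_g.\tag{M3}
\end{gather*}
A \emph{$2$-morphism} is a $2$-isomorphism $u:M\Rightarrow M'$ with $\phi'_g(1\diamond\tw{g}u)=(u\diamond1)\phi_g$.
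\end{Def}

This defines the bicategory $\RRep_{\tVect}(\tcG)$. As usual for pseudonatural transformations, $(M,\phi)$ is an equivalence exactly when $M$ is.

The dimension of $\rho$ is $|X|$. The sum $\rho\boxplus\rho'$ is given by block diagonal matrices on $X\sqcup X'$. The product $\rho\boxtimes\rho'$ is given on $X\times X'$ by the Kronecker products of all the data, and the dual ${}^{-1}\rho$ by applying ${}^{-1}(-)$ to all the data. Equivalence classes form a commutative semiring under $\boxplus$ and $\boxtimes$, whose ring completion is $K_0(\RRep_{\tVect}(\tcG))$.

\subsection{The Real Burnside ring}

For $P\leq G$, let $\Phi(P)$ be the abelian group, under $\boxtimes$, of equivalence classes of one dimensional Real $2$-representations of $\tcG_P$. If $g\overline Qg^{-1}\leq\overline P$, define
\begin{equation}\label{eq:Phi}
\Phi(\gamma_g):\Phi(P)\to\Phi(Q),\qquad\nu\mapsto\tw{g}\nu\circ\gamma_g.
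\end{equation}
For $g=e$ this is the restriction $\nu\mapsto\nu|_Q$.

Write $P_i\leq G$ for the stabilizer of a point $i$ of a $G$-set. A \emph{decorated $G$-set} is a finite $G$-set $X$ with \emph{frills} $\mathfrak f_i\in\Phi(P_i)$, $i\in X$, such that $\Phi(\gamma_g)(\mathfrak f_{gi})=\mathfrak f_i$ for all $g\in G_1$. Isomorphisms are equivariant bijections which preserve the frills. Isomorphism classes form a semiring under disjoint union and Cartesian product, the frill at $(i,j)$ being
\begin{equation}\label{eq:product}
\mathfrak f_i|_{P_i\cap P_j}\boxtimes\mathfrak f_j|_{P_i\cap P_j}.
\end{equation}
The ring completion, tensored with $\mathbb A$, is $\mathbb B^\Phi_{\mathbb A}(\cG)$. The frills on an orbit are determined by any one of them. We write $\langle\nu,P\rangle$ for $G/P$ with frill $\nu$ at the coset $P$.

\begin{Rem}
Two conventions are left implicit in \cite[\S 6.2]{RY}. One is the relation $[\rho\boxplus\rho']=[\rho]+[\rho']$ in $K_0$. The other is the dual in \eqref{eq:Phi} when $Q$ is trivially graded and $P$ is not. Functoriality forces this dual: $\gamma_g$ is an isomorphism followed by an inclusion, and for these two kinds of morphism \eqref{eq:Phi} is the formula printed there.
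\end{Rem}

\section{Frames of Real \texorpdfstring{$2$}{2}-representations}
\label{sec:frames}

In this chapter we restate Definition~\ref{def:rep} in terms of groupoids and classify the connected groupoids that occur.

\subsection{Frame groupoids}

Put $N=\K^\times\times G_2$, with
\[
{}^g(\lambda,x)=(\lambda^{\pi(g)},{}^gx),\qquad\partial(\lambda,x)=\partial x.
\]

\begin{Def}
A \emph{frame groupoid} for $\cG$ is a groupoid $\sE$ with a finite set of objects $X$, a functor $v\mapsto|v|$ to $G_1$, called the degree, and an action of $N$ on each set of arrows $i\to j$, subject to two axioms.
\begin{enumerate}[label=(F\arabic*)]
\item For each $i\in X$ and $g\in G_1$, the arrows with source $i$ and degree $g$ form a single free $\K^\times$-orbit.
\item For $m,n\in N$ and composable arrows $v,w$, we have $|n\cdot v|=\partial(n)|v|$ and
\[
(m\cdot v)(n\cdot w)=(m\,{}^{|v|}n)\cdot vw.
\]
\end{enumerate}
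Isomorphisms of frame groupoids preserve the degree and the $N$-action.
\end{Def}

The arrows in (F1) have a common target, which we call $gi$. Since $x\cdot1_i$ is a loop of degree $\partial x$, this makes $X$ a $G$-set. Its orbits are the connected components of $\sE$.

A category satisfying (F1) and (F2) is automatically a groupoid. Indeed, given $v:i\to j$, take $w$ with source $j$ and degree $|v|^{-1}$. Then $wv=\lambda\cdot1_i$ for some $\lambda\in\K^\times$, so every arrow $v$ has a left inverse $\lambda^{-1}\cdot w$.

\subsection{From Real \texorpdfstring{$2$}{2}-representations to frame groupoids}

A \emph{frame} of a line $L$ is a non-zero vector $v\in L$. Let ${}^{-1}v$ be the frame of $L^\vee$ with value $1$ on $v$. For $\epsilon=\pm1$ and an isomorphism of lines $u$, we have
\begin{equation}\label{eq:dualframe}
{}^\epsilon(\lambda v)=\lambda^\epsilon\,{}^\epsilon v,\qquad
{}^\epsilon(v\otimes w)={}^\epsilon v\otimes{}^\epsilon w,\qquad
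{}^\epsilon u({}^\epsilon v)={}^\epsilon(u(v)).
\end{equation}

The matrix of dimensions of an equivalence in $\tVect$ is a permutation matrix, because both it and its inverse have non-negative integer entries. So if $\rho$ is a Real $2$-representation on $X$, then column $i$ of $\rho(g)$ has a single non-zero entry. This is a line $L_{g,i}$, lying in a row which we call $gi$. The existence of $\rho_{g,h}$, $\eta$ and $\rho_x$ shows that $X$ is then a $G$-set.

Regard each frame of $L_{g,i}$ as an arrow $i\to gi$ of degree $g$. For frames $v\in L_{g,hi}$ and $w\in L_{h,i}$, put
\begin{equation}\label{eq:operations}
vw=\rho_{g,h}(v\otimes\tw{g}w),\qquad
1_i=\eta(1)\in L_{e,i},\qquad
(\lambda,x)\cdot v=\lambda\rho_x(v).
\end{equation}

\begin{Prop}\label{prop:dictionary}
The formulas \eqref{eq:operations} define a frame groupoid $\sE(\rho)$. The assignment $\rho\mapsto\sE(\rho)$ is a bijection from equivalence classes of Real $2$-representations of $\tcG$ to isomorphism classes of frame groupoids for $\cG$.
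\end{Prop}

\begin{proof}
An isomorphism of lines is the same thing as a $\K^\times$-equivariant map of frames. By \eqref{eq:dualframe}, to give $\rho_{g,h}$, $\eta$ and $\rho_x$ is therefore to give frames $vw$, $1_i$ and $x\cdot v$ of the appropriate lines such that
\[
(\lambda v)(\mu w)=\lambda\mu^{\pi(g)}vw,\qquad x\cdot(\lambda v)=\lambda(x\cdot v).
\]
Evaluate (R1) on a frame $u\otimes\tw{f}v\otimes\tw{fg}w$, (R2) and (R3) on $v$, and (R4) on $v\otimes\tw{g}w$. By \eqref{eq:dualframe}, the four axioms are equivalent to
\begin{gather*}
(uv)w=u(vw),\qquad 1v=v=v1,\\
x\cdot(y\cdot v)=(xy)\cdot v,\qquad
(x\cdot v)(y\cdot w)=(x\,{}^gy)\cdot vw.
\end{gather*}
These six identities say precisely that the frames form a category with an $N$-action satisfying (F2). Axiom (F1) holds by construction. Conversely, in any frame groupoid an orbit from (F1) becomes a line $L_{g,i}$ when a zero is adjoined. Reading \eqref{eq:operations} backwards then gives a Real $2$-representation with this frame groupoid.

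Now let $(M,\phi):\rho\to\rho'$ be an equivalence. The non-zero entries of $M$ are lines $M_i$ in positions $(F(i),i)$, for a bijection $F:X\to X'$. The existence of $\phi_g$ makes $F$ equivariant. Choose frames $b_i\in M_i$. The equation
\[
\phi_g\bigl(F(v)\otimes\tw{g}b_i\bigr)=b_{gi}\otimes v,\qquad v\in L_{g,i},
\]
matches $2$-isomorphisms $\phi_g$ with families of linear isomorphisms $F:L_{g,i}\to L'_{g,F(i)}$. The two sides of (M1) send $F(v)\otimes\tw{g}F(w)\otimes\tw{gh}b_i$ to
\[
\phi_{gh}\bigl(F(v)F(w)\otimes\tw{gh}b_i\bigr)\qquad\text{and}\qquad b_{ghi}\otimes vw.
\]
So (M1) says that $F(v)F(w)=F(vw)$. In the same way, (M2) says that $F(1_i)=1_{F(i)}$, and (M3) says that $F(x\cdot v)=x\cdot F(v)$. Thus $F$ is an isomorphism $\sE(\rho)\to\sE(\rho')$. Conversely, any isomorphism $F$ defines an equivalence by the same equation, with $M_i=\K$ and $b_i=1$.
\end{proof}

\subsection{Fibres and induction}

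The \emph{fibre} $\rho_i$ of $\rho$ at $i\in X$ is the one dimensional Real $2$-representation of $\tcG_{P_i}$ formed by the diagonal entries $L_{g,i}$, $g\in\overline{P_i}$, with their structure maps. Its frame groupoid is the vertex group $\sE_i$ of $\sE=\sE(\rho)$, that is, the group of loops at $i$. We shall use the following consequence of (F2), valid for any composable arrows $u,a,w$:
\begin{equation}\label{eq:slide}
u\,(n\cdot a)\,w={}^{|u|}n\cdot uaw.
\end{equation}

\begin{Lem}\label{lem:conj}
For all $g\in G_1$ and $i\in X$, we have $\rho_i\simeq\tw{g}\rho_{gi}\circ\gamma_g$.
\end{Lem}

\begin{proof}
By \eqref{eq:dualframe}, the map $b\mapsto\tw{g}b$ identifies the group $\sE_{gi}$ with the group of frames of the right hand side. Under this identification $b$ acquires the degree $g^{-1}|b|g$, and $n\in N$ acts as ${}^gn$. Choose an arrow $u:i\to gi$ of degree $g$. By \eqref{eq:slide}, the map $a\mapsto uau^{-1}$ is an isomorphism from $\sE_i$ to this frame groupoid.
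\end{proof}

Applied to a one dimensional Real $2$-representation of $\tcG_P$, the lemma shows that $\overline P$ acts trivially on $\Phi(P)$. In particular, \eqref{eq:Phi} depends only on the image of $g$ in $G$.

Let $P\leq G$ have finite index, let $\nu\in\Phi(P)$, and let $E$ be the group $\sE(\nu)$. Choose a left transversal $\sT$ to $\overline P$ in $G_1$. Form the groupoid $\sT\times E\times\sT$ with objects $\sT$, arrows $(s,a,t):t\to s$, and
\begin{equation}\label{eq:ind}
\begin{gathered}
(r,a,s)(s,b,t)=(r,ab,t),\qquad|(s,a,t)|=s|a|t^{-1},\\
n\cdot(s,a,t)=(s,{}^{s^{-1}}n\cdot a,t).
\end{gathered}
\end{equation}

\begin{Prop}\label{prop:connected}
Up to isomorphism, there is exactly one connected frame groupoid $\sE$ for $\cG$ having an object $i$ with $P_i=P$ and $\sE_i\cong E$. It is given by \eqref{eq:ind}, for any choice of $\sT$.
\end{Prop}

\begin{proof}
We first check that \eqref{eq:ind} is a frame groupoid. Given $g$ and $t$, write $gt=sh$ with $s\in\sT$ and $h\in\overline P$. The arrows with source $t$ and degree $g$ are the $(s,a,t)$ with $|a|=h$, so (F1) follows from (F1) for $E$. Axiom (F2) follows from (F2) for $E$ and the identities
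\[
s\,\partial({}^{s^{-1}}n)=\partial(n)s,\qquad
({}^{r^{-1}}m)({}^{|a|s^{-1}}n)={}^{r^{-1}}\bigl(m\,{}^{r|a|s^{-1}}n\bigr).
\]
If we choose $\sT$ to contain $e$, then the object $e$ has stabilizer $P$ and vertex group $E$. This proves existence.

For uniqueness, let $\sE$ be as in the statement, identify $\sE_i$ with $E$, and let $\sT$ be arbitrary. The map $t\mapsto ti$ is a bijection from $\sT$ to the objects of $\sE$. Choose an arrow $u_t:i\to ti$ of degree $t$ for each $t\in\sT$. Then
\[
\sT\times E\times\sT\to\sE,\qquad(s,a,t)\mapsto u_sau_t^{-1}
\]
is an isomorphism of groupoids which preserves degrees. It is $N$-equivariant by \eqref{eq:slide}.
\end{proof}

We write $\Ind_{\tcG_P}^{\tcG}\nu$ for the Real $2$-representation with frame groupoid \eqref{eq:ind}. It is characterized by having underlying $G$-set $G/P$ and fibre $\nu$ at the coset $P$. Proposition~\ref{prop:compare} confirms that it is the induced $2$-representation of \cite{RY}.

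\section{The Grothendieck ring}
\label{sec:ring}

We can now prove Theorem~\ref{thm:A}.

\begin{Thm}\label{thm:main}
The map $D:\rho\mapsto(X,([\rho_i])_{i\in X})$ is an isomorphism from the semiring of Real $2$-representations of $\tcG$ on $\tVect$ to the semiring of decorated $G$-sets. It sends $\Ind_{\tcG_P}^{\tcG}\nu$ to $\langle\nu,P\rangle$. Hence $D^{-1}$ induces an isomorphism of $\mathbb A$-algebras $\mathbb B^\Phi_{\mathbb A}(\cG)\to K_0(\RRep_{\tVect}(\tcG))\otimes_{\mathbb Z}\mathbb A$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:conj}, $D(\rho)$ is a decorated $G$-set. It is read off from the objects and vertex groups of $\sE(\rho)$, so by Proposition~\ref{prop:dictionary} its class depends only on the class of $\rho$.

The map $D$ clearly preserves sums and the unit. Column $(i,j)$ of $(\rho\boxtimes\rho')(g)$ has the entry $L_{g,i}\otimes L'_{g,j}$ in row $(gi,gj)$, and the structure maps are tensor products. So the fibre at $(i,j)$ is $\rho_i|_{P_i\cap P_j}\boxtimes\rho'_j|_{P_i\cap P_j}$. This is \eqref{eq:product}, so $D$ preserves products.

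A frame groupoid is the disjoint union of its components, and these correspond to the orbits of the decorated $G$-set. By Proposition~\ref{prop:connected}, each transitive decorated $G$-set $\langle\nu,P\rangle$ comes from exactly one connected frame groupoid, namely \eqref{eq:ind}. By Proposition~\ref{prop:dictionary}, $D$ is therefore bijective.
\end{proof}

The structure theorem \cite[Theorem 5.2]{RY} and the double coset formula are now consequences.

\begin{Cor}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every Real $2$-representation is a sum of indecomposable ones, and the indecomposable ones are the $\Ind_{\tcG_P}^{\tcG}\nu$. The pairs $(P,\nu)$ which occur are unique up to order and the conjugations $(P,\nu)\mapsto(g^{-1}Pg,\Phi(\gamma_g)\nu)$.
\item Let $\nu\in\Phi(P)$ and $\nu'\in\Phi(Q)$, and put $R_g=P\cap gQg^{-1}$. Then
\[
\Ind_{\tcG_P}^{\tcG}\nu\boxtimes\Ind_{\tcG_Q}^{\tcG}\nu'
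\simeq\mathop{\boxplus}_{PgQ\in P\backslash G/Q}
\Ind_{\tcG_{R_g}}^{\tcG}\bigl(\nu|_{R_g}\boxtimes\Phi(\gamma_{g^{-1}})\nu'\bigr).
\]
\end{enumerate}
\end{Cor}

\begin{proof}
Apply $D$ and decompose into orbits. In (i), conjugation is a change of base point. In (ii), the orbits of $G/P\times G/Q$ are represented by the points $(P,gQ)$, whose frills are given by \eqref{eq:product}.
\end{proof}

\begin{Ex}
Let $G_2$ be trivial, $G_1=\ZTwo$, $\pi=\id$ and $\operatorname{char}\K\neq2$. A frame groupoid with one object is a group $\K^\times\sqcup\K^\times u$ with $u\lambda u^{-1}=\lambda^{-1}$. The scalar $u^2$ commutes with $u$, so it is $\pm1$. It does not depend on the choice of $u$, and both signs occur. Let $\varepsilon$ be the class with $u^2=-1$, and let $\mathsf h$ be the class induced from the trivial subgroup. Then $K_0$ has basis $1,\varepsilon,\mathsf h$, with $\varepsilon^2=1$, $\varepsilon\mathsf h=\mathsf h$ and $\mathsf h^2=2\mathsf h$.
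\end{Ex}

\section{Strict actions on algebras}
\label{sec:algebras}

In this chapter we prove Theorem~\ref{thm:B} and compare the two constructions of induction. We use two classical facts. First, a separable algebra over a separably closed field is a finite product of matrix algebras. Second, by the Skolem--Noether theorem, every algebra isomorphism $\End(U)\to\End(V)$ is conjugation by a linear isomorphism $U\to V$, which is unique up to a scalar.

\subsection{The Morita bicategory}

We recall the setting of \cite[\S\S 2.6, 3.1, 3.3, 5.1]{RY}. The bicategory $\Alg$ consists of separable algebras, finite dimensional bimodules and intertwiners. It carries the duality of Lorand and Valentino \cite{LV}, given by ${}^{-1}A=A^{\mathrm{op}}$ and ${}^{-1}M=\Hom_A(M,A)$ for a $B$-$A$-bimodule $M$. Definition~\ref{def:rep} applies in $\Alg$, with $\rho(g):\tw{g}A\to A$. Replacing a matrix by the direct sum of its entries identifies $\tVect$, with its duality, with the full subbicategory on the algebras $\K^X$.

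A \emph{strict $\cG$-algebra} is an algebra $A$ with an action $\omega_1$ of $G_1$, by automorphisms or anti-automorphisms according to $\pi$, and a homomorphism $\omega_2:G_2\to A^\times$ such that
\begin{equation}\label{eq:Galg}
\omega_1(\partial x)(a)=\omega_2(x)a\,\omega_2(x)^{-1},\qquad
\omega_2({}^gx)=\omega_1(g)\bigl(\omega_2(x)^{\pi(g)}\bigr).
\end{equation}
The separable ones are the objects of $\GAlg$. A $1$-morphism $A\to B$ is a $B$-$A$-bimodule $M$ with linear isomorphisms $\omega_M(g):\tw{g}M\to M$ which are $\omega_1(g)$-semilinear on both sides and satisfy
\begin{equation}\label{eq:Gbimod}
\begin{gathered}
\omega_M(gh)=\omega_M(g)\circ\tw{g}\omega_M(h),\qquad\omega_M(e)=\id,\\
\omega_M(\partial x)(m)=\omega_2(x)m\,\omega_2(x)^{-1}.
\end{gathered}
\end{equation}
Here ${}^{-1}\omega_M(h)$ is the map $\xi\mapsto\omega_1(h)\circ\xi\circ\omega_M(h)^{-1}$. A $2$-morphism is a bimodule isomorphism $u$ with $u\circ\omega_M(g)=\omega_{M'}(g)\circ\tw{g}u$.

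Each object $A$ of $\GAlg$ defines a Real $2$-representation $\Theta_A$ on $A$. The $A$-$\tw{g}A$-bimodule $\Theta_A(g)$ is free on each side on one generator $\theta_g$, with $\theta_ga=\omega_1(g)(a)\theta_g$. Write ${}^{-1}\theta_g$ for the dual generator. The structure maps are
\[
\theta_g\otimes\tw{g}\theta_h\mapsto\theta_{gh},\qquad
1\mapsto\theta_e,\qquad
\theta_g\mapsto\omega_2(x)^{-1}\theta_{\partial(x)g}.
\]
Axioms (R1)--(R3) are immediate on generators. By \eqref{eq:Galg}, both sides of (R4) send the generator to $\omega_2(x\,{}^gy)^{-1}\theta_{\partial(x)g\partial(y)h}$.

\begin{Lem}\label{lem:full}
The assignment $A\mapsto\Theta_A$ extends to a pseudofunctor $\GAlg\to\RRep_{\Alg}(\tcG)$ which is an isomorphism on each category of $1$-morphisms.
\end{Lem}

\begin{proof}
The equation $\phi_g(\theta_g\otimes m)=\omega_M(g)(m)\otimes\theta_g$ matches bimodule isomorphisms $\phi_g$ with semilinear isomorphisms $\omega_M(g)$. Under it, (M1) and (M2) become the first two identities of \eqref{eq:Gbimod}. Axiom (M3) becomes
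\[
\omega_M(\partial(x)g)(m)=\omega_2(x)\,\omega_M(g)(m)\,\omega_2(x)^{-1},
\]
which, given the first two identities, is equivalent to the third. The conditions on $2$-morphisms coincide. In both bicategories, composition is the tensor product of bimodules and of their structure maps.
\end{proof}

\subsection{Realizations}

\begin{Def}
A \emph{realization} of a frame groupoid consists of non-zero vector spaces $V_i$, $i\in X$, and an isomorphism $V(v):\tw{g}V_i\to V_{gi}$ for each arrow $v:i\to gi$ of degree $g$, such that
\begin{equation}\label{eq:real}
V(vw)=V(v)\circ\tw{g}V(w),\qquad V(\lambda\cdot v)=\lambda^{-1}V(v).
\end{equation}
We call $\rho$ \emph{realizable} if $\sE(\rho)$ has a realization.
\end{Def}

This is the notion of \cite[\S 3.4]{RY}. Indeed, a choice of frames $v_{g,i}\in L_{g,i}$ gives the cocycle $\mu$ of $\rho$ through $v_{g,hi}v_{h,i}=\mu(g,h)_{ghi}\,v_{gh,i}$. For $\mathfrak p(g)=\bigoplus_iV(v_{g,i})$, condition \eqref{eq:real} then reads $\mathfrak p(gh)=\mu(g,h)\,\mathfrak p(g)\circ\tw{g}\mathfrak p(h)$. Dualizing exchanges $\mu$ and $\mu^{-1}$, so the sign convention does not affect realizability.

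Let $A=\prod_i\End(V_i)$, and let $A^{\mathrm{op}}$ act on the spaces $V_i^\vee$ by transposes. Say that an isomorphism $u:{}^\epsilon V_i\to V_j$ \emph{implements} an algebra isomorphism $\alpha:{}^\epsilon A\to A$ if $u(a\xi)=\alpha(a)u(\xi)$ for all $a$ and $\xi$. Transposing shows that ${}^{-1}u$ then satisfies the same identity. Hence, if $u'$ has target $V_i$ and implements $\alpha'$, then $u\circ{}^\epsilon u'$ implements $\alpha\alpha'$. For $c\in A^\times$, the map ${}^\epsilon c$ is the action of $c^\epsilon$ on ${}^\epsilon V_i$, so
\begin{equation}\label{eq:impl}
u\circ{}^\epsilon c=\alpha(c^\epsilon)\circ u.
\end{equation}

\begin{Prop}\label{prop:End}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A realization $V$ of $\sE(\rho)$ makes $A=\prod_i\End(V_i)$ a strict $\cG$-algebra, in which $V(v)$ implements $\omega_1(|v|)$ and $\omega_2(x)=(V(x\cdot1_i))_i$. Moreover, $\Theta_A\simeq\rho$.
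\item Every strict $\cG$-algebra which is a finite product of matrix algebras arises in this way.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) By (F1), the arrows with a given source and degree $g$ differ by scalars, so $\omega_1(g)$ is well defined. By \eqref{eq:real}, $\omega_1$ is an action. Axiom (F2) gives
\[
(x\cdot1)(y\cdot1)=xy\cdot1,\qquad|x\cdot1|=\partial x,\qquad
v\,(x\cdot1)=({}^{|v|}x\cdot1)\,v.
\]
The first identity shows that $\omega_2$ is a homomorphism. The other two, together with \eqref{eq:impl}, give \eqref{eq:Galg}.

For the equivalence we use the same bimodule as \cite[Proposition 5.4]{RY}, namely the invertible $A$-$\K^X$-bimodule $M=\bigoplus_iV_i$. For $\xi\in\tw{g}V_i$ and a frame $v\in L_{g,i}$, put
\[
\phi_g(\theta_g\otimes\xi)=V(v)\xi\otimes v.
\]
This does not depend on $v$, by \eqref{eq:real}. It is a bimodule isomorphism because $V(v)$ implements $\omega_1(g)$. Axioms (M1), (M2) and (M3) read $V(vw)=V(v)\circ\tw{g}V(w)$, $V(1_i)=\id$ and $V(x\cdot v)=\omega_2(x)V(v)$. All three follow from \eqref{eq:real}, since $x\cdot v=(x\cdot1)v$.

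(ii) Let $A=\prod_{i\in X}\End(V_i)$ with all $V_i\neq0$. Take as arrows $i\to j$ of degree $g$ the pairs $(g,u)$ in which $u:\tw{g}V_i\to V_j$ implements $\omega_1(g)$. Put
\[
(g,u)(h,u')=(gh,u\circ\tw{g}u'),\qquad
(\lambda,x)\cdot(g,u)=(\partial(x)g,\lambda^{-1}\omega_2(x)u).
\]
Since $\omega_1(g)$ permutes the simple factors of $A$, the Skolem--Noether theorem gives (F1). Axiom (F2) follows from \eqref{eq:Galg} and \eqref{eq:impl}. By Proposition~\ref{prop:dictionary}, this frame groupoid is of the form $\sE(\rho)$. Its realization $V(g,u)=u$ recovers $\omega_1$ and $\omega_2$.
\end{proof}

\begin{Thm}\label{thm:morita}
If $\K$ is separably closed, then $\GAlg$ is biequivalent to the full subbicategory of realizable objects of $\RRep_{\tVect}(\tcG)$. If $G_1$ is finite, then all objects are realizable, over any field.
\end{Thm}

\begin{proof}
Both bicategories embed fully in $\RRep_{\Alg}(\tcG)$, the first by Lemma~\ref{lem:full}. By Proposition~\ref{prop:End}, each object of either one is equivalent to an object of the other.

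If $G_1$ is finite, put $U_i=\bigoplus_{h\in G_1}L_{h,h^{-1}i}$. An arrow $v:i\to gi$ of degree $g$ defines a linear isomorphism $U(v):\tw{g}U_i\to U_{gi}$ by $\tw{g}w\mapsto vw$, where $w$ runs over the arrows with target $i$. By associativity, $U$ satisfies the first identity of \eqref{eq:real}. Since $U(\lambda\cdot v)=\lambda U(v)$, the dual ${}^{-1}U$ is a realization.
\end{proof}

\subsection{Induced algebras}

Let $\nu\simeq\Theta_B$ for a strict $\cG_P$-algebra $B=\End(W)$. In \cite[\S\S 4.4, 5.2]{RY}, the induction of $\nu$ is defined to be $\Theta_{\widetilde B}$, where $\widetilde B=\prod_{t\in\sT}\tw{t}B$ and
\begin{equation}\label{eq:indalg}
\omega_1(g)[b]_t=[\omega_1(h)(b)]_s,\qquad
\omega_2(x)=\bigl([\omega_2({}^{t^{-1}}x)^{\pi(t)}]_t\bigr)_{t\in\sT}.
\end{equation}
Here $[b]_t$ lies in the factor indexed by $t$, and $gt=sh$ with $s\in\sT$ and $h\in\overline P$.

\begin{Prop}\label{prop:compare}
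The Real $2$-representation $\Theta_{\widetilde B}$ is equivalent to the one with frame groupoid \eqref{eq:ind}.
\end{Prop}

\begin{proof}
By Propositions~\ref{prop:End} and~\ref{prop:dictionary}, the structure of $B$ comes from a realization $W$ of $E=\sE(\nu)$. Put $V_t=\tw{t}W$ and $V(s,a,t)=\tw{s}W(a)$. Applying $\tw{s}(-)$ to the identities \eqref{eq:real} for $W$ shows that $V$ is a realization of \eqref{eq:ind}. Transposition identifies $\prod_t\End(V_t)$ with $\widetilde B$.

If $|a|=h$, then $W(a)$ implements $\omega_1(h)$, so $V(s,a,t)$ implements the map $\omega_1(g)$ of \eqref{eq:indalg}. The map $V(x\cdot1_t)=\tw{t}W({}^{t^{-1}}x\cdot1)$ is the action of $\omega_2({}^{t^{-1}}x)^{\pi(t)}$ on $V_t$. So $\widetilde B$ is the $\cG$-algebra attached to $V$, and Proposition~\ref{prop:End}(i) applies.
\end{proof}

\section*{List of Symbols}
{\footnotesize
\noindent
\begin{tabular}{ll}
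$\cG$, $\tcG$, $G$ & a graded crossed module, its $2$-group and its fundamental group\\
${}^{-1}(-)$ & the dual of a space or frame, or the contragredient of an isomorphism\\
$N$ & the group $\K^\times\times G_2$\\
$L_{g,i}$ & the non-zero entry in column $i$ of $\rho(g)$\\
$\sE(\rho)$ & the frame groupoid of $\rho$\\
$P_i$, $\sE_i$, $\rho_i$ & the stabilizer, vertex group and fibre at $i$\\
$\Phi(P)$ & the group of one dimensional Real $2$-representations of $\tcG_P$\\
$\Theta_A$ & the Real $2$-representation defined by a strict $\cG$-algebra $A$
\end{tabular}}

\end{document}
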